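\documentclass[pra,reprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title{Proof of weak eigenstate thermalization in the {\em Power of Two} model\\ for disorder up to $o(\log N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact diagonalization of up to 16 spins suggests that the \emph{Power-of-Two} (PWR2) model escapes many-body localization at every fixed disorder strength $h$. We prove this, and we allow the disorder to grow with the number of spins $N$. For every $h=o(J\log N)$, where $J$ is the coupling, all few-spin observables in the bulk take their infinite-temperature values in almost all eigenstates. This also holds within the zero-magnetization sector. The fraction of eigenstates with a frozen spin pattern is at most $\exp(-N^{1-o(1)})$. Local memory is lost on the time scale $1/\Gamma$, with $\Gamma\sim\min(J\sqrt{\log N},\,J^2\log N/h)$, and we prove a matching lower bound on the relaxation time. Consequently, $h\sim J\log N$ is the sharp threshold for relaxation within a time $1/J$. The argument extends to the random-field XY model on hypercubes and on lattices of high dimension.
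\end{abstract}

\maketitle

\section{Introduction}

Whether an isolated quantum system can thermalize in the presence of strong disorder is a central question of non-equilibrium physics~\cite{NH,Abanin,Sierant}. In a thermalizing system, individual eigenstates look thermal to local probes, as expressed by the eigenstate thermalization hypothesis (ETH)~\cite{Deutsch}. In a many-body localized (MBL) system, they instead carry a frozen pattern of local magnetizations. Numerical studies have difficulty separating the two, because the apparent transition drifts with the system size~\cite{Sierant}. The weak ETH, which asks that \emph{almost all} eigenstates be locally thermal, suffices to exclude MBL. Its standard proofs rely on translation invariance~\cite{Biroli,Mori,Iyoda} and do not apply to a disordered sample.

The PWR2 model~\cite{Bentsen} couples spins whose separation is a power of two. It is a fast scrambler, and its coupling graph has been engineered with cold atoms~\cite{Periwal}. Singh and Choudhury~\cite{SC} recently added random fields of strength $h$ and diagonalized chains with $N\le16$. They found that the apparent critical disorder $h_c$ grows with $N$, and inferred that no MBL phase survives at fixed $h$. Their evidence is numerical and does not determine a growth rate for $h_c$.

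Heuristic theories indicate which scales to expect at large coordination number $z$. For a single particle on a random regular graph, Herre \emph{et al.}~\cite{Herre} identified a random-matrix regime $h\ll J\sqrt z$ and a golden-rule regime $J\sqrt z\ll h\ll Jz$. Resonance counting gives size-dependent thresholds for long-range interacting spins~\cite{Burin,Gornyi}. Dense spin systems at infinite temperature are described by spin dynamic mean-field theory (spinDMFT), which is derived by power counting in $1/z$ and solved numerically~\cite{DMFT,DMFT2}. None of these works proves thermalization of a many-body system.

Here we prove the weak ETH for the PWR2 model throughout the range $h=o(J\log N)$. This range contains every fixed disorder strength and the entire golden-rule regime. We show that spinDMFT approximates the chain on the time scale of spin relaxation, with an error that is small even when $h\gg J\sqrt z$. We then show that the mean-field solution cannot have a frozen component.

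Several of our tools come from earlier work. The mean-field model is that of Ref.~\cite{DMFT}, and grading the Heisenberg dynamics by operator size follows Refs.~\cite{Lucas,ChenLucas}. Excluding bound states through a divergent boson number is an idea from the theory of particles coupled to massless fields~\cite{AHH}. Averaging over a local field to smooth a spectral measure goes back to Wegner~\cite{Wegner}.

Section~\ref{sec:model} defines the model and states the key estimate. Section~\ref{sec:quench} applies it to the dynamics and Sec.~\ref{sec:eig} to the eigenstates. Section~\ref{sec:concl} discusses what remains open, and the appendices prove the key estimate.

\section{Model}
\label{sec:model}

We consider an open chain of $N$ spins-$1/2$ with
\begin{equation}
H=J\sum_{\langle ij\rangle}\left(S_i^+S_j^-+S_i^-S_j^+\right)+\sum_i h_iS_i^z .
\label{eq:H}
\end{equation}
Here $J>0$, the bonds $\langle ij\rangle$ are the pairs with $|i-j|\in\{1,2,4,\dots\}$, and the $h_i$ are independent and uniform on $[-h,h]$. This is the Hamiltonian of Ref.~\cite{SC}. We write $\E$ for the disorder average.

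Each site has at most $z=2\lceil\log_2N\rceil$ neighbors. Two distinct sites have at most five common neighbors. To see this, write their separation as $\pm2^a\pm2^b$. There is at most one solution with $a=b$. Otherwise the smaller exponent is fixed by the separation, and the position and sign of that term determine the solution.

The relevant scales are
\begin{equation}
g=J\sqrt{z/2},\qquad B=\max(g,h),\qquad \Gamma=\frac{g^2}{B},
\end{equation}
and the large parameter is
\begin{equation}
R=\frac{\Gamma}{J}=\min\left(\sqrt{\frac z2},\ \frac{zJ}{2h}\right).
\end{equation}
As $N\to\infty$, $R$ diverges exactly when $h=o(J\log N)$.

Let $\tau=2^{-N}{\rm Tr}$ and $\|O\|^2=\tau(O^\dagger O)$, and let $\|O\|_\infty$ be the operator norm. The matrices $1$, $e_0=\sigma^z$ and $e_\pm=\sqrt2S^\pm$ form an orthonormal basis on each site. A \emph{string} on a set $A$ of $k\ge1$ sites is a product $O=\prod_{i\in A}e^{(i)}_{m_i}$. Strings span the traceless observables.

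We fix $\delta\in(0,1/2)$ and call the sites $\delta N<i\le(1-\delta)N$ the \emph{bulk}. Below, $\alpha,c\in(0,1]$ are absolute constants. The constants $C$ may change from line to line and depend on $k$ and $\delta$, but never on $N$, $J$ or $h$.

All our thermalization results follow from the fact that a string is almost the time derivative of an operator supported nearby.

\begin{proposition}\label{prop}
Let $O$ be a string on $k$ bulk sites, let $K=\lceil\sqrt z\rceil\ge k$, and let $T\ge1/\Gamma$. There is a disorder-dependent operator $X$ with $\E\|X\|^2\le T^2$ such that $W=O+i[H,X]$ obeys
\begin{equation}
\E\|W\|^2\le C(\Gamma T)^{-\alpha}+CR^{-2}e^{C(\Gamma T)^2}.
\label{eq:key}
\end{equation}
Both $X$ and $W$ involve only the spins and fields within graph distance $K$ of $A$. Moreover, $W$ is a combination of at most $N^{o(1)}$ strings, each on at most $K+1$ sites.
\end{proposition}

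The proof is given in Appendices~\ref{app:mf}--\ref{app:chain}. Note that the neighborhood in question has at most $k(z+1)^K=N^{o(1)}$ sites.

\section{Quench Dynamics}
\label{sec:quench}

We begin with the loss of local memory. Let $\rho$ be either the infinite-temperature state or, for even $N$, the normalized projector onto the sector $\sum_iS_i^z=0$. Write $\|O\|_\rho^2={\rm Tr}(\rho\,O^\dagger O)$ and
\begin{equation}
O(t)=e^{iHt}Oe^{-iHt},\qquad \overline O_t=\frac1t\int_0^tO(t')\,dt' .
\end{equation}

\begin{theorem}\label{thm:dyn}
For every string $O$ on $k$ bulk sites and all $t>0$,
\begin{equation}
\E\|\overline O_t\|_\rho^2\le\frac{C}{(1+\Gamma t)^{c}}+\frac{C}{[\ln(2+R)]^{c}} .
\end{equation}
\end{theorem}

\begin{proof}
Choose $\Gamma T=\min(\sqrt{\Gamma t},\,c_1\sqrt{\ln R})$, with $c_1$ so small that the exponential in Eq.~\eqref{eq:key} is at most $R$. If $\Gamma t$ or $R$ is below a fixed constant, the claim follows from $\|O\|_\infty^2\le2^k$. We may therefore assume that $\Gamma T\ge1$ and, since $R\le\sqrt{z/2}$, that $N$ is large.

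On $m\le N/2$ sites, the reduced state of the zero-magnetization sector is diagonal, with entries at most
\[
\binom{N-m}{\lfloor (N-m)/2\rfloor}\Big/\binom{N}{N/2}\le2\cdot2^{-m}.
\]
Hence $\|X\|_\rho^2\le2\|X\|^2$ and $\|W\|_\rho^2\le2\|W\|^2$ for both choices of $\rho$. We have $O(t)=W(t)-\dot X(t)$, and $\|\cdot\|_\rho$ is invariant under time evolution. Thus $\|\overline O_t\|_\rho\le\|W\|_\rho+2\|X\|_\rho/t$. Proposition~\ref{prop} now gives the claim with $c=\alpha/2$.
\end{proof}

In particular, take a computational basis state $|s\rangle$ drawn uniformly from the zero-magnetization sector. The mean of $|\langle s|\overline O_t|s\rangle|^2$ is at most $\|\overline O_t\|_\rho^2$. When $R\gg1$, such a state therefore forgets its spin pattern, in time average, once $\Gamma t\gg1$.

The next result shows that this time scale cannot be improved.

\begin{theorem}\label{thm:slow}
For all $N$, $h$, $i$ and $t\ge0$,
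\begin{equation}
\E\,\tau\left(\sigma_i^z(t)\sigma_i^z\right)\ge1-2\pi\Gamma t .
\end{equation}
\end{theorem}

\begin{proof}
Put $d(t)=1-\tau(\sigma_i^z(t)\sigma_i^z)=\frac12\|\sigma_i^z(t)-\sigma_i^z\|^2$. Since $\|[H,\sigma_i^z]\|^2\le4g^2$, we have $d(t)\le2\min(1,g^2t^2)\le2gt$. This settles the case $h\le g$.

For $h>g$, let $P=\frac12+S_i^z$ and $\bar P=1-P$. Up to a constant, $H=H'+h_iP$ with $H'$ independent of $h_i$. Duhamel's formula gives
\begin{equation}
d(t)=4\|Pe^{-iHt}\bar P\|^2\le4\Big\|\int_0^te^{iHt'}w(t')\,dt'\Big\|^2,
\label{eq:duh}
\end{equation}
where $w(t')=PH'\bar P\,e^{-i\bar PH'\bar Pt'}$. This operator does not depend on $h_i$, and $\|w\|^2\le g^2/2$.

We use the spectral averaging identity~\cite{Wegner,CH}
\[
\int_{\mathbb R}P\,1_I(H'+xP)\,P\,dx=|I|\,P,
\]
valid for every interval $I$. It holds because, for ${\rm Im}\,\zeta>0$, the compression of $(H'+xP-\zeta)^{-1}$ to the range of $P$ has the form $(x+F)^{-1}$ with ${\rm Im}\,F<0$, and the imaginary part of this matrix integrates to $\pi$.

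By this identity and Plancherel's theorem, the last squared norm in Eq.~\eqref{eq:duh} integrates over $h_i\in\mathbb R$ to $2\pi\int_0^t\|w\|^2dt'\le\pi g^2t$. Therefore $\E\,d(t)\le2\pi g^2t/h$.
\end{proof}

The two theorems locate a sharp threshold. Average the autocorrelation of a bulk spin over the disorder and over $0\le t\le1/J$, and let $N\to\infty$. The result tends to $0$ if $h/(J\log N)\to0$, and to $1$ if $h/(J\log N)\to\infty$.

\section{Eigenstate Properties}
\label{sec:eig}

We now turn to the question raised in Ref.~\cite{SC}. Let $|E_a\rangle$, $a=1,\dots,\mathcal D$, be any orthonormal eigenbasis of $H$, either in the full Hilbert space or in the zero-magnetization sector. We make no assumption about degeneracies or level spacings.

\begin{theorem}[Weak ETH]\label{thm:eth}
For every string $O$ on $k$ bulk sites,
\begin{equation}
\E\,\frac1{\mathcal D}\sum_a|\langle E_a|O|E_a\rangle|^2\le\frac{C}{[\ln(2+R)]^{c}} .
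\label{eq:eth}
\end{equation}
The right-hand side vanishes as $N\to\infty$ whenever $h=o(J\log N)$.
\end{theorem}

\begin{proof}
We have $\langle E_a|O|E_a\rangle=\langle E_a|\overline O_t|E_a\rangle$, so the eigenstate average is at most $\|\overline O_t\|^2_\rho$. Let $t\to\infty$ in Theorem~\ref{thm:dyn}.
\end{proof}

This has three consequences. First, consider the Edwards--Anderson parameter
\begin{equation}
q=\E\,\frac1{N\mathcal D}\sum_{a,i}\langle E_a|\sigma_i^z|E_a\rangle^2 ,
\end{equation}
which stays positive in an MBL phase. Sites outside the bulk contribute at most $2\delta+1/N$, and $\delta$ is arbitrary. Hence for each $\varepsilon>0$ there is $c(\varepsilon)>0$ such that, for large $N$, the condition $q>\varepsilon$ requires
\begin{equation}
h\ge c(\varepsilon)\,J\log_2N .
\end{equation}
A critical disorder $h_c$ defined by the onset of frozen magnetization thus diverges at least logarithmically.

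Second, there are no local integrals of motion when $R\to\infty$. If $[H,I]=0$ and $\|I\|=1$, then $|\tau(I^\dagger O)|\le\|\overline O_t\|$ for all $t$, which is Mazur's argument~\cite{Mazur}. No conserved operator can therefore keep a finite overlap with a given bulk string.

Third, any $k$ bulk spins are almost maximally entangled with the rest of the chain. If $\rho_A$ is their reduced state in $|E_a\rangle$, its entropy in bits obeys
\[
k-S(\rho_A)\le\log_2\!\left(2^k{\rm Tr}\rho_A^2\right)\le\frac1{\ln2}\sum_O|\langle E_a|O|E_a\rangle|^2 .
\]
The sum runs over the $4^k-1$ strings contained in $A$, and Eq.~\eqref{eq:eth} bounds each term on average.

Frozen eigenstates are in fact far rarer than Theorem~\ref{thm:eth} alone implies. The following bound is a disordered counterpart of Mori's large-deviation bound~\cite{Mori}.

\begin{theorem}\label{thm:ld}
Let $m_a=N^{-1}\sum_{i\in{\rm bulk}}|\langle E_a|\sigma_i^z|E_a\rangle|$. The expected fraction of eigenstates with $m_a>C[\ln(2+R)]^{-c/2}$ is at most $\exp(-N^{1-o(1)})$, uniformly in $h$.
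\end{theorem}

\begin{proof}
We may assume that $R$ is large. It suffices to treat the full space, since the zero-magnetization sector contains a fraction at least $(2N)^{-1/2}$ of all states.

Apply Proposition~\ref{prop} to $\sigma_i^z$ with $\Gamma T=c_1\sqrt{\ln R}$. This gives $W_i$ with $\E\|W_i\|\le\varepsilon:=C(\ln R)^{-c/2}$. Set $F_i=|W_i+W_i^\dagger|/2$ if $\|W_i\|\le1$, and $F_i=1$ otherwise. Then
\[
|\langle E_a|\sigma_i^z|E_a\rangle|\le\langle E_a|F_i|E_a\rangle,\qquad\E\,\tau(F_i)\le\varepsilon .
\]
The last statement of Proposition~\ref{prop} gives $0\le F_i\le b$ with $b=N^{o(1)}$.

Color the bulk greedily so that the $K$-neighborhoods of sites of equal color are disjoint, and subdivide the large color classes. This yields $n_c=N^{o(1)}$ classes of at most $4N/n_c$ sites each. Within a class, the $F_i$ act on disjoint spins and depend on disjoint fields. Put $\beta=1/(bn_c)$. The Peierls inequality and the convexity of $F\mapsto\tau(e^F)$ give
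\begin{align*}
\E\,\frac{1}{\mathcal D}\sum_ae^{\beta Nm_a}&\le\E\,\tau\big(e^{\beta\sum_iF_i}\big)\\
&\le\max_{\rm classes}\prod_{i}\E\,\tau\big(e^{F_i/b}\big)\le e^{8\beta N\varepsilon},
\end{align*}
where we used $e^y\le1+2y$ on $[0,1]$. The expected fraction with $m_a>9\varepsilon$ is thus at most $e^{-\beta N\varepsilon}$. Finally, $\beta\varepsilon=N^{-o(1)}$ because $R\le\sqrt{z/2}$.
\end{proof}

\section{Conclusion and Outlook}
\label{sec:concl}

We have proved that the PWR2 model satisfies the weak ETH, and hence is not many-body localized, for all $h=o(J\log N)$. This confirms the conclusion of Ref.~\cite{SC} at the level of local observables and extends it to disorder that grows with $N$. We have also determined the spin relaxation time in this range, up to constant factors.

The proof uses little about the graph. Theorems~\ref{thm:dyn}--\ref{thm:eth}, with the full trace, hold at all sites of any $z$-regular graph in which two sites have a bounded number of common neighbors. One only drops condition (iii) in Appendix~\ref{app:chain}, and the constants do not depend on the number of sites. For example, the random-field XY model on a $d$-dimensional torus has $q\le\varepsilon$ whenever $d$ is large and $h\le c(\varepsilon)Jd$, uniformly in the volume.

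Several questions remain. We have not proved Wigner--Dyson level statistics or the Page value of the half-chain entropy. Our bounds concern typical states, so they do not cover a special initial state such as the domain wall. They are also asymptotic, and give no quantitative information at the sizes accessible to exact diagonalization. Finally, Theorem~\ref{thm:slow} shows that relaxation is slow for $h\gg J\log N$, but it does not imply localization there. Higher-order resonances~\cite{Herre} and thermal avalanches~\cite{DRH} may well push $h_c$ beyond $J\log N$.

\appendix

\section{The mean-field model}
\label{app:mf}

On one site, let $T^z=[S^z,\cdot\,]$ and $T^\pm=[S^\pm,\cdot\,]$. Then $T^ze_m=me_m$, $(T^+)^\dagger=T^-$ and $\|T^\pm\|=\sqrt2$. For traceless $w$,
\begin{equation}
2\|w\|^2\le\sum_{s=\pm}\|T^sw\|^2\le4\|w\|^2 .
\label{eq:T}
\end{equation}
Let $c_s^\dagger$ map $1$ to $e_s$ and annihilate traceless matrices. Then $\{S^s,\cdot\,\}=\sqrt2(c_s^\dagger+c_{-s})$. The commutator $\cL=[H,\cdot\,]$ therefore takes the form
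\begin{equation}
\cL=\sum_ih_iT_i^z+\frac J{\sqrt2}\sum_{(v,j)}\sum_{s=\pm}\left(T_v^{-s}c^\dagger_{j,s}+T_v^sc_{j,s}\right),
\label{eq:Liou}
\end{equation}
where $(v,j)$ runs over ordered pairs of neighbors. An operator evolves by attaching sites to its support and removing them. The mean-field model keeps only tree-shaped supports.

Let $\nu$ be the law of $h_i$ and let $\mathfrak h=L^2(\nu)\otimes\mathbb C^3$, where $\mathbb C^3$ is spanned by $e_0,e_\pm$. Let $\ft$ run over the isomorphism classes of finite rooted trees. The space $\fF$ consists of families $u=(u_\ft)$, where $u_\ft\in\mathfrak h^{\otimes\ft}$ is invariant under the automorphisms of $\ft$, with norm
\begin{equation}
\|u\|^2=\sum_\ft\frac{\|u_\ft\|^2}{|{\rm Aut}\,\ft|} .
\end{equation}
Each vertex $v$ thus carries a field $x_v$ and a traceless matrix. The operator $\cN$ counts vertices, and $\Pi_n$ projects onto $\cN=n$.

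Write $u_\ft^{v,s}(x)$ for the component of $u$ on $\ft$ with an extra leaf attached to $v$, this leaf having field $x$ and matrix $e_s$. Counting trees with a marked leaf gives
\begin{equation}
\sum_{|\ft|=n}\frac1{|{\rm Aut}\,\ft|}\sum_{v,s}\int\|u_\ft^{v,s}(x)\|^2\,\nu(dx)\le n\|\Pi_{n+1}u\|^2 .
\label{eq:leaf}
\end{equation}
The mean-field generator is
\begin{align}
(Lu)_\ft={}&\sum_vx_vT_v^zu_\ft+g\sum_{\ell,s}\big(T^{-s}_{p(\ell)}u_{\ft\setminus\ell}\big)\otimes e_s^{(\ell)}\nonumber\\
&+g\sum_{v,s}T_v^s\int u_\ft^{v,s}(x)\,\nu(dx),
\label{eq:L}
\end{align}
where $\ell$ runs over non-root leaves and $p(\ell)$ is the parent of $\ell$. The last two terms are mutually adjoint and change $\cN$ by one, and $\|L\Pi_n\|\le CBn$. Vectors of finite size are therefore analytic for $L$, so $L$ is essentially self-adjoint on them by Nelson's theorem~\cite{RS}.

Put $U_t=e^{itL}$. Let $\psi_m$ be the one-vertex tree with the constant function $e_m$. Removing the root of a tree leaves an unordered collection of branches. Hence $\fF$ is the tensor product of $\mathfrak h$ with the bosonic Fock space over $\fF$ itself, and
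\begin{equation}
L=xT^z+\sum_{\beta}L_\beta+g\sum_s\left[T^{-s}a^\dagger(\psi_s)+T^sa(\psi_s)\right].
\label{eq:fock}
\end{equation}
Here $x$, $T^z$ and $T^\pm$ act on the root, and $L_\beta$ is $L$ acting on the branch $\beta$. We use three properties of this spin-boson form.

\emph{Symmetries.} The charge $\sum_vT_v^z$ commutes with $L$. So does the spin flip $x\to-x$, $e_0\to-e_0$, $e_\pm\to e_\mp$, applied at all vertices. Hermitian conjugation at all vertices anticommutes with $L$. It follows that $\psi_+$ and $\psi_-$ generate orthogonal invariant subspaces and have the same even spectral measure $\mu$. Its second moment is
\begin{equation}
\int\omega^2\,\mu(d\omega)=\|L\psi_+\|^2=\frac{h^2}{3}+2g^2\le3B^2 .
\label{eq:mom}
\end{equation}

\emph{Gaussian form.} The group $U_t$ commutes with conjugation. The Wiener--It\^o--Segal isomorphism~\cite{Janson} therefore identifies the Fock space with $L^2$ of a Gaussian measure. It turns $e^{it\sum_\beta L_\beta}$ into a measure-preserving flow $\vartheta_t$, and $a^\dagger(\psi_+)+a(\psi_-)$ into a complex Gaussian variable $\xi$.

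Elements of $\fF$ become random traceless $2\times2$ matrices, and $U_tQ=V_t^\dagger(Q\circ\vartheta_t)V_t$. Here $V_t$ is the propagator of $xS^z+g(\xi_tS^-+\bar\xi_tS^+)$ with $\xi_t=\xi\circ\vartheta_t$. This is spinDMFT~\cite{DMFT}: a spin in a Gaussian field whose spectrum $\mu$ is that of the spin itself. In particular, $U_t$ preserves commutators and the essential supremum norm $\|\cdot\|_\infty$.

\emph{Pull-through formula.} Let $\ba:\fF\to\fF\otimes\fF$ be the annihilation operator that removes one branch from the root and places it in the first factor. Thus $\ba^\dagger\ba$ counts branches. With $L^{(2)}=L\otimes1+1\otimes L$, Eq.~\eqref{eq:fock} gives
\begin{equation}
\ba L=L^{(2)}\ba+g\sum_s\psi_s\otimes T^{-s}.
\label{eq:pull}
\end{equation}
The Dyson series of Eq.~\eqref{eq:fock} for $U_t\psi_m$ converges for all $t$, even after multiplication by any power of the number of branches. We may therefore integrate and iterate Eq.~\eqref{eq:pull}. For $t\ge0$,
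\begin{align}
\ba^rU_t\psi_m=(ig)^r\sum_{\mathbf s}\int_{[0,t]^r}d\mathbf t\;&\bigotimes_{l=1}^rU_{t_l}\psi_{s_l}\nonumber\\
&\otimes\mathcal O_{\mathbf s,\mathbf t}\,U_{t-t_*}\psi_m ,
\label{eq:iter}
\end{align}
where $t_*=\max_lt_l$. For $t_1<\dots<t_r$, we have $\mathcal O_{\mathbf s,\mathbf t}=U_{t_1}T^{-s_1}U_{t_2-t_1}\cdots T^{-s_r}$, and the other orderings follow by symmetry. By Eq.~\eqref{eq:T}, $\sum_{\mathbf s}\|\mathcal O_{\mathbf s,\mathbf t}w\|^2\le4^r\|w\|^2$.

The analogous formulas hold for $t<0$, and $\|\ba^rU_t\psi_m\|\le(Cg|t|)^r$, so we may take Laplace transforms. Let $\zeta=\omega_*+i\eta$ with $\eta\ne0$, and let $Q$ be a multiple of $(\zeta-L)^{-1}\psi_m$. Then
\[
\ba Q=g(\zeta-L^{(2)})^{-1}\sum_s\psi_s\otimes T^{-s}Q .
\]
Consequently, for any bounded real function $\chi$,
\begin{equation}
\|(\chi(L)\otimes1)\ba Q\|^2=g^2\sum_s\iint\frac{\chi(\omega')^2\mu(d\omega')\,\rho_s(d\omega)}{(\omega-\omega')^2+\eta^2},
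\label{eq:golden}
\end{equation}
where $\rho_s$ is the spectral measure of $T^{-s}Q$ for the operator $\omega_*-L$. This is an exact version of the golden rule. It also holds with the root field frozen at any $x\in\mathbb R$, in which case we write $L_x$ for the generator.

\section{Operator growth}
\label{app:growth}

We first show that the random field spreads $\mu$ evenly down to the scale $\Gamma$.

\begin{lemma}\label{lem:weg}
Every interval $I$ of length at most $\Gamma$ has $\mu(I)\le C\Gamma/B$.
\end{lemma}

\begin{proof}
If $h\le g$, then $\Gamma=B$ and there is nothing to prove. Let $h>g$ and define
\[
P(\eta)=\sup_{\omega}\int\frac{\eta^2\,\mu(d\omega')}{(\omega-\omega')^2+\eta^2}.
\]
Suppose that $12g^2P(\eta)\le\eta^2$. Put $w=(\zeta-L_x)^{-1}\psi_+$ and $G(x)=\langle\psi_+,w\rangle$. By charge conservation, $w=G\psi_++w^\perp$, where $w^\perp$ has at least one branch. Equations~\eqref{eq:golden} and \eqref{eq:T} give
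\[
\|w^\perp\|^2\le\|\ba w\|^2\le4g^2P(\eta)\eta^{-2}\|w\|^2\le\tfrac13\|w\|^2 .
\]
Thus $\|w^\perp\|^2\le|G|^2/2$, and in particular $G\neq0$. The same bound holds for $\tilde w=(\bar\zeta-L_x)^{-1}\psi_+=\bar G\psi_++\tilde w^\perp$.

Now $G'(x)=\langle\tilde w,T^zw\rangle=G^2+\langle\tilde w^\perp,T^zw^\perp\rangle$. Hence ${\rm Re}(1/G)$ has slope at most $-1/2$ in $x$, and it vanishes at some $x_0$. In addition, ${\rm Im}(1/G)=\eta\|w\|^2/|G|^2\ge\eta$. Therefore
\[
\|w\|^2\le\tfrac32|G|^2\le\frac{3/2}{(x-x_0)^2/4+\eta^2}.
\]
Averaging over $x$ and taking the supremum over $\omega_*$ gives $P(\eta)\le3\pi\eta/(2h)$.

The ratio $P(\eta)/\eta^2$ is continuous and tends to zero as $\eta\to\infty$. If our supposition failed at $\eta_0=18\pi\Gamma$, it would hold with equality at some $\eta>\eta_0$. We would then have $\eta^2=12g^2P(\eta)\le\eta_0\eta$, a contradiction. So $\mu(I)\le2P(\eta_0)\le\eta_0^2/(6g^2)=C\Gamma/B$.
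\end{proof}

It follows that operators grow on the time scale $1/\Gamma$, which is much longer than $1/g$ at strong disorder.

\begin{lemma}\label{lem:size}
For $T\ge1/\Gamma$ and $0\le t\le T$, we have $\|\cN^3U_t\psi_m\|\le Ce^{C(\Gamma T)^2}$.
\end{lemma}

\begin{proof}
For $f\in L^2([0,T];\mathbb C^2)$, define
\[
\mathcal Vf=\sum_s\int_0^Tf_s(t)U_t\psi_s\,dt ,
\]
and let $\kappa=\|\mathcal V\|^2$. We have $\|\mathcal Vf\|^2=\sum_s\int|\hat f_s|^2d\mu$, where $\hat f_s(\omega)=\int e^{i\omega t}f_s(t)\,dt$. Divide the real line into cells $I$ of length $1/T$. As in Gallagher's proof of the large sieve~\cite{Gallagher},
\[
\sup_I|\hat f_s|^2\le T\int_I|\hat f_s|^2+2\int_I|\hat f_s\hat f_s'| .
\]
Summing over cells and using Plancherel's theorem, we get $\kappa\le6\pi T\sup_I\mu(I)$. By Lemma~\ref{lem:weg}, the rate $\lambda=4g^2\kappa$ then satisfies $\lambda T\le C(\Gamma T)^2$.

Choose $\theta$ by $1-1/\theta=e^{-\lambda T}/2$, and let
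\[
y(t)=\left[1-(1-1/\theta)e^{\lambda t}\right]^{-1}.
\]
On $[0,T]$ we have $1\le y\le2$ and $y(t)=\theta\exp[\lambda\int_0^t(y-1)]$.

Let $\Theta_d$ be $\theta$ raised to the number of vertices of depth less than $d$. Then $\Theta_0=1$ and $\Theta_{d+1}=\theta\prod_\beta(\Theta_d)_\beta$. With $Z=(\Theta_d-1)^{1/2}$, the binomial theorem gives
\begin{equation}
\langle u,\Theta_{d+1}u\rangle=\theta\sum_{r\ge0}\frac1{r!}\|(Z^{\otimes r}\otimes1)\ba^ru\|^2 .
\label{eq:binom}
\end{equation}
We prove by induction on $d$ that, for all $f$,
\begin{equation}
\langle\mathcal Vf,(\Theta_d-1)\mathcal Vf\rangle\le\kappa\int_0^T(y-1)|f|^2\,dt .
\label{eq:ind}
\end{equation}
The case $d=0$ is trivial. Assume Eq.~\eqref{eq:ind} for $d$. Insert $u=\mathcal Vf$ in Eq.~\eqref{eq:binom}, use Eq.~\eqref{eq:iter}, and apply Eq.~\eqref{eq:ind} in each of the $r$ branch factors. The remaining factor obeys
\[
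\Big\|\sum_s\int_{t_*}^Tf_s(t)U_{t-t_*}\psi_s\,dt\Big\|^2\le\kappa\int_{t_*}^T|f|^2\,dt .
\]
For $r\ge1$, the squared norm in Eq.~\eqref{eq:binom} is therefore at most
\[
\kappa\int_0^T|f(t)|^2\Big[\lambda\int_0^t(y-1)\Big]^rdt .
\]
Summing over $r$, we find
\[
\langle\mathcal Vf,\Theta_{d+1}\mathcal Vf\rangle\le\theta\|\mathcal Vf\|^2+\kappa\int_0^T(y-\theta)|f|^2\,dt .
\]
Subtracting $\|\mathcal Vf\|^2$ and using $\|\mathcal Vf\|^2\le\kappa\|f\|^2$ gives Eq.~\eqref{eq:ind} for $d+1$.

The same computation with $u=U_t\psi_m$ gives $\langle u,\Theta_{d+1}u\rangle\le y(t)\le2$. By monotone convergence, $\langle u,\theta^{\cN}u\rangle\le2$. Since $\ln\theta\ge e^{-\lambda T}/2$, we obtain $\langle u,\cN^6u\rangle\le Ce^{6\lambda T}$.
\end{proof}

\section{Continuity of the mean-field spectrum}
\label{app:cont}

We next exclude a frozen component. Such a component would keep exchanging quanta with the field, because self-consistency puts spectral weight at exactly the frequencies it needs. The number of quanta attached to it would then diverge. The following lemma makes this quantitative, uniformly in $h/g$.

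\begin{lemma}\label{lem:hol}
For $m\in\{0,\pm\}$ and $\omega_*\in\mathbb R$, let
\[
Q_\eta=i\eta(\omega_*+i\eta-L)^{-1}\psi_m,\qquad p(\eta)=\|Q_\eta\|^2 .
\]
Then $p(\eta)\le C(\eta/\Gamma)^\alpha$ for all $\eta>0$.
\end{lemma}

\begin{proof}
The function $p$ is nondecreasing and at most $1$. We will find absolute constants $c_0,\epsilon\in(0,1)$ and $D\ge2$ such that
\begin{equation}
\eta\le[c_0p(\eta)]^{3/2}\,\Gamma\ \Longrightarrow\ p(D\eta)\ge(1+\epsilon)p(\eta).
\label{eq:step}
\end{equation}
This implies the lemma. Indeed, let $r=\eta/\Gamma<1$ and suppose that $p(\eta)>r^{1/3}$. Then Eq.~\eqref{eq:step} applies at every scale between $\eta$ and $c_0^{3/2}r^{1/2}\Gamma$. Iterating it gives $p(\eta)\le(1+\epsilon)^{-n}$ with $n=\log_D(c_0^{3/2}r^{-1/2})$, which is a constant times a positive power of $r$.

To prove Eq.~\eqref{eq:step}, write $Q=Q_\eta$, $Q'=Q_{D\eta}$ and $p=p(\eta)$, and set
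\[
b_0=\sqrt{c_0p},\qquad M=b_0^3/B,\qquad\gamma=g^2M .
\]
The hypothesis reads $\eta\le\gamma$. Suppose, for a contradiction, that $\Delta=p(D\eta)-p\le\epsilon p$.

Divide the real line into cells $I$ of length $\eta$. Choose $0\le\chi\le1$, constant on each cell, so that $\tilde\mu=\chi^2\mu$ satisfies $\tilde\mu(I)=\min(\mu(I),M\eta)$. Put $\bb=(\chi(L)\otimes1)\ba$ and $\mathcal M=\bb^\dagger\bb$. We bound $\|\bb Q\|^2$ from both sides.

\emph{Upper bound.} For $\eta'\ge\eta$ and all $\omega$, summing over cells gives
\[
\int\frac{\tilde\mu(d\omega')}{(\omega-\omega')^2+\eta'^2}\le\frac{6M}{\eta'} .
\]
By Eqs.~\eqref{eq:golden} and \eqref{eq:T}, $\|\bb Q_{\eta'}\|^2\le24(\gamma/\eta')p(\eta')$.

Applying Eq.~\eqref{eq:pull} a second time expresses $\ba^2Q_{\eta'}$ as a resolvent acting on $g\sum_s\psi_s\otimes T^{-s}\ba Q_{\eta'}$, plus the same term with the two branch factors exchanged. Hence $\|\bb^2Q_{\eta'}\|^2\le96(\gamma/\eta')\|\bb Q_{\eta'}\|^2$.

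Since $\chi\le1$, we have $\|\mathcal Mu\|^2\le\|\bb^2u\|^2+\|\bb u\|^2$. Using $\gamma\ge\eta$ and $p(D\eta)\le2p$, we conclude that
\[
\|\mathcal MQ\|+\|\mathcal MQ'\|\le C(\gamma/\eta)\sqrt p .
\]
The spectral theorem gives $\|Q-Q'\|^2\le\Delta$, because $(\eta'-\eta)^2\le\eta'^2-\eta^2$. Therefore
\begin{align}
\|\bb Q\|^2&\le2\|\bb Q'\|^2+2\|Q-Q'\|\,\|\mathcal M(Q-Q')\|\nonumber\\
&\le C\,\frac{\gamma p}{\eta}\left(\frac1D+\sqrt\epsilon\right).
\label{eq:upper}
\end{align}

\emph{Lower bound.} Let $\cT$ be the set of frequencies $\omega$ with $\mu([\omega-2\eta,\omega+2\eta])<M\eta$. For $\omega\notin\cT$, we have $\tilde\mu([\omega-3\eta,\omega+3\eta])\ge M\eta$. Equations~\eqref{eq:golden} and \eqref{eq:T} then give
\begin{equation}
\|\bb Q\|^2\ge\frac{\gamma}{10\eta}\Big[2p-\sum_s\rho_s(\cT)\Big].
\label{eq:lower}
\end{equation}
It remains to show that $\rho_s(\cT)$ is small.

Let $\cT^+$ be the open $2\eta$-neighborhood of $\cT$, and let $E=B/b_0$. A compact subset of $\cT^+\cap[-E,E]$ is covered by finitely many intervals of length $4\eta$ and measure less than $M\eta$. We may choose them so that no point lies in more than two, and then there are at most $E/\eta+4$ of them. With Eq.~\eqref{eq:mom} and $\eta\le B$, this yields
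\[
\mu(\cT^+)\le M(E+4\eta)+3B^2/E^2\le8b_0^2 .
\]

Fix a smooth function $0\le\varphi\le1$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Put $Q^c=\varphi((\omega_*-L)/\eta)Q$. At distance $\eta y$ from $\omega_*$, the spectral weights that define $\Delta$ and $p$ have the ratio $y^2(1-D^{-2})/(1+y^2/D^2)$. This is at least $3/17$ for $|y|\ge1/2$, so $\|Q-Q^c\|^2\le6\Delta$. Moreover, $Q^c$ is an integral of $U_t\psi_m$ against a kernel whose $L^1$ norm is bounded by an absolute constant. In the Gaussian form, this gives $\|Q^c\|_\infty\le C$.

Regard the constant matrix $S^{-s}=\psi_{-s}/\sqrt2$ as an element of $\fF$. Split it as $X_1+X_2$, where $X_1=1_{\cT^+}(-L)S^{-s}$. Since $\mu$ is even, $\|X_1\|^2=\mu(\cT^+)/2$.

Because $U_t$ preserves commutators, the frequencies of $[X_2,Q^c]$ are sums of those of $X_2$ and $Q^c$. Explicitly, for any $u\in\fF$ the function $\langle u,[U_tX_2,U_{t'}Q^c]\rangle$ is bounded and continuous in $(t,t')$. Its Fourier transform is supported in the product of the two spectra, and we restrict it to $t=t'$. Hence the spectrum of $[X_2,Q^c]$ for $\omega_*-L$ lies within $\eta$ of the complement of $\cT^+$, and so misses $\cT$.

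Writing
\[
T^{-s}Q=T^{-s}(Q-Q^c)+[X_1,Q^c]+[X_2,Q^c],
\]
we obtain
\[
\rho_s(\cT)\le C(\Delta+b_0^2)\le C(\epsilon+c_0)p .
\]
For small $c_0$ and $\epsilon$, Eq.~\eqref{eq:lower} gives $\|\bb Q\|^2\ge\gamma p/(10\eta)$. This contradicts Eq.~\eqref{eq:upper} once $D$ is large and $\epsilon$ is small. All constants in this proof are absolute.
\end{proof}

\section{Comparison with the chain}
\label{app:chain}

Let $A$ be the set of $k$ bulk sites that supports $O$. We work in $\fF^{\otimes k}$, whose components are indexed by forests with $k$ labeled roots. Now $L$ and $\cN$ denote the sums over the $k$ factors, and Eqs.~\eqref{eq:leaf} and \eqref{eq:L} hold for forests. We delete from the graph all bonds with both ends in $A$, and restore them at the end of the proof of Lemma~\ref{lem:emb}.

A set of sites $S\supseteq A$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(i)] $|S|\le K$.
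\item[(ii)] The bonds inside $S$ form $k$ disjoint trees that cover $S$, each rooted at one site of $A$.
\item[(iii)] A bond from depth $d-1$ to depth $d$ has length at most $2^{-d}\delta N$.
\end{enumerate}
Removing a non-root leaf preserves admissibility.

For admissible $S$ of shape $\ft$, let $u_S$ be $u_\ft$ evaluated at the fields $(h_j)_{j\in S}$. This is an operator on the chain with support $S$. Define
\begin{equation}
\Phi u=\sum_{S\ {\rm admissible}}z^{-(|S|-k)/2}\,u_S .
\end{equation}
At most $z^{|\ft|-k}/|{\rm Aut}\,\ft|$ admissible sets have shape $\ft$. Operators with different supports are orthogonal, and the fields in $S$ are independent. Hence
\begin{equation}
\sum_{|S|=n}z^{-(n-k)}\,\E\|u_S\|^2\le\|\Pi_nu\|^2
\label{eq:contr}
\end{equation}
and $\E\|\Phi u\|^2\le\|u\|^2$.

\begin{lemma}\label{lem:emb}
$\E\|(\cL\Phi-\Phi L)u\|^2\le CJ^2\|\cN^3u\|^2$.
\end{lemma}

The error is set by the single-bond coupling $J$ and does not involve $g$ or $h$. This is what lets us reach $h=o(Jz)$.

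\begin{proof}
Let $S$ be admissible, with $|S|=n$, and let $v\in S$. Call a neighbor $j\notin S$ of $v$ \emph{free} if $S\cup\{j\}$ is admissible. Then $j$ is a leaf with parent $v$. Let $f$ be the number of free neighbors of $v$. We claim that
\begin{equation}
0\le z-f\le Cn^2 .
\label{eq:free}
\end{equation}
If $n=K$, this follows from $z\le K^2$. Otherwise, let $v$ have depth $d-1<n$. All sites $v\pm2^a$ with $2^a\le2^{-d}\delta N$ lie in the chain, by (iii) and because the roots are in the bulk. There are at least $z-2-2d-2\log_2(1/\delta)$ of them. At most $n$ belong to $S$, and at most $5n$ are adjacent to another site of $S$. The rest are free, which proves Eq.~\eqref{eq:free}.

We now compare Eqs.~\eqref{eq:Liou} and \eqref{eq:L}. The field terms agree exactly. Each other term of Eq.~\eqref{eq:Liou} maps $u_S$ to an operator of norm at most $J\|u_S\|$, whose support is $S$ with one site added or removed.

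Consider any family of such terms that all add a site, or all remove one. Suppose that each $S$ of size $n$ produces at most $N_{\rm in}$ of them, and each final support receives at most $N_{\rm out}$. By the Cauchy--Schwarz inequality and Eq.~\eqref{eq:contr}, their sum has mean squared norm at most $N_{\rm in}N_{\rm out}J^2\|\Pi_nu\|^2$. Different $n$ give orthogonal contributions. There are three cases.

\emph{Adding a site.} Since $J/\sqrt2=g/\sqrt z$, the terms that add a free site reproduce exactly the image under $\Phi$ of the second term of Eq.~\eqref{eq:L}. For the other terms, $N_{\rm in}\le Cn^3$ by Eq.~\eqref{eq:free}, and $N_{\rm out}\le2n(n+1)$.

\emph{Removing a root, or a site with at least two neighbors in $S$.} Here $N_{\rm in}\le4n$, since $S$ contains fewer than $n$ bonds. Given the final support, the removed site is either a root or a common neighbor of two remaining sites. Thus $N_{\rm out}\le2(kn+5n^2)$.

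\emph{Removing a non-root leaf.} The final support $S$ is admissible, and the removed site is free for its parent. We subtract the image under $\Phi$ of the last term of Eq.~\eqref{eq:L}. On a set $S$ of size $n$, the difference is
\begin{equation}
\frac{J}{\sqrt2}\,z^{-(n+1-k)/2}\sum_{v,s}T_v^s\Big[\sum_{j\ {\rm free}}u_S^{v,s}(h_j)-z\!\int\! u_S^{v,s}\,d\nu\Big].
\label{eq:fluct}
\end{equation}
Condition on the fields in $S$. The fields at the free sites are then independent with law $\nu$. The bracket therefore has mean squared norm at most
\[
\left[f+(z-f)^2\right]\int\|u_S^{v,s}\|^2\,d\nu\le Czn^2\int\|u_S^{v,s}\|^2\,d\nu ,
\]
where we used $(z-f)^2\le z(z-f)$ and Eq.~\eqref{eq:free}. Apply the Cauchy--Schwarz inequality to the $2n$ pairs $(v,s)$. Then sum over $S$, using the count of admissible sets and Eq.~\eqref{eq:leaf}. The terms \eqref{eq:fluct} contribute at most $CJ^2n^4\|\Pi_{n+1}u\|^2$.

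Finally, the deleted bonds inside $A$ add to $\cL$ a map of norm at most $Jk^2$. Adding up all contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $u(t)=\bigotimes_{i\in A}U_t\psi_{m_i}$, so that $\Phi u(0)=O$. Define
\[
\bar u=\frac1T\int_0^Tu(t)\,dt,\qquad w=\int_0^T\Big(1-\frac tT\Big)u(t)\,dt,
\]
and put $X=\Phi w$. Then $\E\|X\|^2\le T^2$. Integration by parts gives $iLw=\bar u-u(0)$, and therefore
\[
W=O+i\cL X=\Phi\bar u+i(\cL\Phi-\Phi L)w .
\]
The spectral measure of $u(0)$ is the convolution of those of its $k$ factors. Since $(2/y)^2\sin^2(y/2)\le5/(1+y^2)$, applying Lemma~\ref{lem:hol} to one factor gives
\[
\|\bar u\|^2\le5\sup_{\omega_*}p(1/T)\le C(\Gamma T)^{-\alpha}.
\]
Lemmas~\ref{lem:size} and \ref{lem:emb} bound the mean squared norm of the second term in $W$ by $CJ^2T^2e^{C(\Gamma T)^2}$. Since $JT=\Gamma T/R$, Eq.~\eqref{eq:key} follows after enlarging $C$.

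Admissible sets lie within graph distance $K-1$ of $A$, and commuting with $H$ adds at most one site. Each tree of an admissible set is traced by a walk of at most $2K$ steps, so there are at most $(z+1)^{2kK}$ such sets. Each carries at most $3^K$ strings, and commuting a string with $H$ produces at most $CzK$ strings. The total is $N^{o(1)}$, because $K\ln z=o(\ln N)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{NH} R. Nandkishore and D. A. Huse, Annu. Rev. Condens. Matter Phys. \textbf{6}, 15 (2015).
\bibitem{Abanin} D. A. Abanin, E. Altman, I. Bloch, and M. Serbyn, Rev. Mod. Phys. \textbf{91}, 021001 (2019).
\bibitem{Sierant} P. Sierant, M. Lewenstein, A. Scardicchio, L. Vidmar, and J. Zakrzewski, Rep. Prog. Phys. \textbf{88}, 026502 (2025).
\bibitem{Deutsch} J. M. Deutsch, Rep. Prog. Phys. \textbf{81}, 082001 (2018).
\bibitem{Biroli} G. Biroli, C. Kollath, and A. M. L\"auchli, Phys. Rev. Lett. \textbf{105}, 250401 (2010).
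\bibitem{Mori} T. Mori, Weak eigenstate thermalization with large deviation bound, arXiv:1609.09776.
\bibitem{Iyoda} E. Iyoda, K. Kaneko, and T. Sagawa, Phys. Rev. Lett. \textbf{119}, 100601 (2017).
\bibitem{Bentsen} G. Bentsen, T. Hashizume, A. S. Buyskikh, E. J. Davis, A. J. Daley, S. S. Gubser, and M. Schleier-Smith, Phys. Rev. Lett. \textbf{123}, 130601 (2019).
\bibitem{Periwal} A. Periwal, E. S. Cooper, P. Kunkel, J. F. Wienand, E. J. Davis, and M. Schleier-Smith, Nature \textbf{600}, 630 (2021).
\bibitem{SC} K. Singh and S. Choudhury, Non-equilibrium dynamics of the disordered Power of Two model, arXiv:2603.04220.
\bibitem{Herre} J.-N. Herre, J. F. Karcher, K. S. Tikhonov, and A. D. Mirlin, Ergodicity-to-localization transition on random regular graphs with large connectivity and in many-body quantum dots, arXiv:2302.06581.
\bibitem{Burin} A. L. Burin, Phys. Rev. B \textbf{92}, 104428 (2015).
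\bibitem{Gornyi} I. V. Gornyi, A. D. Mirlin, D. G. Polyakov, and A. L. Burin, Ann. Phys. (Berlin) \textbf{529}, 1600360 (2017).
\bibitem{DMFT} T. Gr\"a{\ss}er, P. Bleicker, D.-B. Hering, M. Yarmohammadi, and G. S. Uhrig, Phys. Rev. Research \textbf{3}, 043168 (2021).
\bibitem{DMFT2} T. Gr\"a{\ss}er, M. Ernst, and G. S. Uhrig, Propagation of correlations in quantum magnets at infinite temperature, arXiv:2612.39142.
\bibitem{Lucas} A. Lucas, Non-perturbative dynamics of the operator size distribution in the Sachdev-Ye-Kitaev model, arXiv:1910.09539.
\bibitem{ChenLucas} C.-F. Chen and A. Lucas, Operator growth bounds from graph theory, arXiv:1905.03682.
\bibitem{AHH} A. Arai, M. Hirokawa, and F. Hiroshima, J. Funct. Anal. \textbf{168}, 470 (1999).
\bibitem{Wegner} F. Wegner, Z. Phys. B \textbf{44}, 9 (1981).
\bibitem{CH} J.-M. Combes and P. D. Hislop, J. Funct. Anal. \textbf{124}, 149 (1994).
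\bibitem{Mazur} P. Mazur, Physica \textbf{43}, 533 (1969).
\bibitem{DRH} W. De Roeck and F. Huveneers, Phys. Rev. B \textbf{95}, 155129 (2017).
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics II} (Academic Press, 1975), Theorem X.39.
\bibitem{Janson} S. Janson, \emph{Gaussian Hilbert Spaces} (Cambridge University Press, 1997).
\bibitem{Gallagher} P. X. Gallagher, Mathematika \textbf{14}, 14 (1967).
\end{thebibliography}

\end{document}
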